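\documentclass{amsart}
\usepackage{amssymb,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Explicit Lipschitz thresholds for maximal regularity]{Explicit Lipschitz Thresholds for Global Maximal Regularity with Degenerate Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global $L^q$ gradient estimates for linear and $p$-Laplace equations with a degenerate matrix weight, in domains with an arbitrary Lipschitz constant $L$. The weight has condition number at most $\Lambda$, and the mean oscillation of its logarithm is a small multiple of $1/q$. In the plane we find the exact range of exponents for every $1<p<\infty$:
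\[
q<p+\sqrt{(p-2)^2+\pi^2(p-1)/\arctan^2(\Lambda L)}.
\]
For $n\ge3$ we obtain an explicit range that does not depend on $n$. It contains all $q\ge p$ with $\Lambda Lq<\frac83\sqrt{p-1}$, and an example shows that $\frac83$ cannot be raised above $3$.
\end{abstract}

\keywords{degenerate weight; Lipschitz constant; $p$-Laplacian; critical exponent}
\subjclass[2020]{35J92, 35J70, 35J25, 35B65}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We consider the linear problem
\begin{equation}\label{eq:lin}
-\dv(\bA\nabla u)=-\dv(\bA F)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and, for $1<p<\infty$, the non-linear problem
\begin{equation}\label{eq:nonlin}
-\dv(|\M\nabla u|^{p-2}\M^2\nabla u)=-\dv(|\M F|^{p-2}\M^2F)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The weight $\M\colon\R^n\to\R^{n\times n}$ is symmetric and positive definite, and $\bA=\M^2$. Its spectral norm $\omega:=|\M|$ may tend to zero or to infinity, but we assume throughout that
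\begin{equation}\label{eq:cond}
|\M(x)|\,|\M^{-1}(x)|\le\Lambda .
\end{equation}
We ask how large the Lipschitz constant of $\partial\Omega$ may be if the weak solution is to satisfy the maximal regularity estimate
\begin{equation}\label{eq:CZ}
\int_\Omega(|\nabla u|\omega)^q\,dx\le C\int_\Omega(|F|\omega)^q\,dx .
\end{equation}

We begin with what is known for linear equations. For the Laplacian in a Lipschitz domain, Jerison and Kenig \cite{JK} proved \eqref{eq:CZ} for $\max\{q,q'\}<3+\varepsilon$ if $n\ge3$, and for $\max\{q,q'\}<4+\varepsilon$ if $n=2$. Here $\varepsilon>0$ depends on the domain and is not specified. Shen \cite{Sh} extended this to VMO coefficients. Any given $q$ is reached if the boundary is flat enough and the coefficients oscillate little, see \cite{BW} and, for degenerate coefficients, \cite{CMP}. For the planar Laplacian, conformal maps give explicit exponents in terms of the arctangent of the Lipschitz constant, cf.\ \cite{Ke}. We claim no novelty in that special case.

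The non-linear theory goes back to Iwaniec \cite{Iw}. Global estimates for VMO coefficients in $C^{1,\alpha}$ domains are due to Kinnunen and Zhou \cite{KZ}. Balci, Diening, Giova and Passarelli di Napoli \cite{BDGN} proved interior estimates for degenerate weights, provided the BMO seminorm of $\log\M$ is a small multiple of $1/q$. They also showed that this order is optimal. To state the global results we need two definitions.

\begin{definition}
Let $L,R>0$. The domain $\Omega$ is \emph{$(L,R)$-Lipschitz} if every $x_0\in\partial\Omega$ is the origin of orthonormal coordinates in which $\Omega\cap B_R=\{x\in B_R:x_n>\psi(x')\}$ for some $\psi\colon\R^{n-1}\to\R$ with $\|\nabla\psi\|_\infty\le L$.
\end{definition}

\begin{definition}
The function $\log\M$ is \emph{$(\kappa,R)$-vanishing} if $\fint_B|\log\M-\langle\log\M\rangle_B|\,dx\le\kappa$ for all balls $B$ of radius at most $R$. Here $\langle\cdot\rangle_B$ is the mean over $B$.
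\end{definition}

The work closest to ours is that of Balci, Byun, Diening and Lee \cite{BBDL}. They prove \eqref{eq:CZ} for $q\ge p$ if $\log\M$ is $(\delta/q,R)$-vanishing and $\Omega$ is $(\delta/q,R)$-Lipschitz, where $\delta=\delta(n,p,\Lambda)$ is small and not specified. They also show with a re-entrant corner that $q<2+\pi/\arctan L$ is necessary for the planar Laplacian. Such weights have since been combined with other growth conditions and data, see e.g.\ \cite{BCR,BLY,TBN}. To our knowledge, the admissible size of the Lipschitz constant has not been determined.

For $\ell>0$ we set
\begin{align*}
q_2(p,\ell)&:=p+\sqrt{(p-2)^2+\frac{\pi^2(p-1)}{\arctan^2\ell}}\,,\\
q_n(p,\ell)&:=\max\bigg\{p+\sqrt{1+\frac{p-1}{\ell^2}}\,,\ \frac{8\sqrt{p-1}}{3\ell}\bigg\}\qquad(n\ge3).
\end{align*}
Our main results are the following.

\begin{theorem}[Linear case]\label{thm:lin}
Let $\epsilon\in(0,1)$ and $L_0>0$. There is $\delta=\delta(n,\Lambda,L_0,\epsilon)>0$ with the following property. Let $0<L\le L_0$, $1<q<\infty$ and
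\[
\bar q:=\max\{q,q'\}\le(1-\epsilon)\,q_n(2,\Lambda L).
\]
Assume that $\Omega$ is $(L,R)$-Lipschitz and that $\log\M$ is $(\delta/\bar q,R)$-vanishing. Then for all $F\in L^q_\omega(\Omega)\cap L^2_\omega(\Omega)$ the weak solution of \eqref{eq:lin} satisfies \eqref{eq:CZ}, with $C=C(n,\Lambda,L_0,\epsilon,q,|\Omega|/R^n)$.
\end{theorem}

\begin{theorem}[Non-linear case]\label{thm:nonlin}
Let $1<p<\infty$, $\epsilon\in(0,1)$ and $L_0>0$. There is $\delta=\delta(n,p,\Lambda,L_0,\epsilon)>0$ with the following property. Let $0<L\le L_0$ and
\begin{equation}\label{eq:range}
p\le q\le(1-\epsilon)\,q_n(p,\Lambda L).
\end{equation}
Assume that $\Omega$ is $(L,R)$-Lipschitz and that $\log\M$ is $(\delta/q,R)$-vanishing. Then for all $F\in L^q_\omega(\Omega)$ the weak solution of \eqref{eq:nonlin} satisfies \eqref{eq:CZ}, with $C=C(n,p,\Lambda,L_0,\epsilon,q,|\Omega|/R^n)$.
\end{theorem}

Thus $L$ need not be small, and the condition on the weight keeps the optimal order $1/q$. Since $q_2(p,\ell)>\pi\sqrt{p-1}/\ell$, we obtain in particular the theorem of \cite{BBDL} with an explicit condition on the boundary.

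\begin{corollary}\label{cor}
Let $0<\gamma<\pi$ if $n=2$, and $0<\gamma<\frac83$ if $n\ge3$. There is $\delta=\delta(n,p,\Lambda,\gamma)>0$ such that \eqref{eq:CZ} holds for $q\ge p$ whenever
\[
\log\M\text{ is }\Big(\frac\delta q,R\Big)\text{-vanishing}\quad\text{and}\quad\Omega\text{ is }\Big(\frac{\gamma\sqrt{p-1}}{\Lambda q},R\Big)\text{-Lipschitz}.
\]
\end{corollary}

The limits of these results are attained already by a constant weight.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $1<p<\infty$, $\Lambda\ge1$ and $\M=\diag(\Lambda,\dots,\Lambda,1)$. In each of the following cases there are $R>0$, a bounded $(L,R)$-Lipschitz domain $\Omega$ and a bounded $F$ such that the solution of \eqref{eq:nonlin} has $\nabla u\notin L^q(\Omega)$:
\begin{enumerate}
\item[(a)] $n=2$, $L>0$ and $q\ge q_2(p,\Lambda L)$;
\item[(b)] $n\ge3$, $\gamma>3$, $0<L\le L_1(p,\Lambda,\gamma)$ and $q\ge\gamma\sqrt{p-1}/(\Lambda L)$.
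\end{enumerate}
\end{theorem}

So in the plane $q_2(p,\Lambda L)$ is the exact critical exponent for all $p$, $\Lambda$ and $L$, and the number $\pi$ in Corollary~\ref{cor} is optimal. For $n\ge3$ we do not find the exact exponent. We prove that the supremum of the admissible $\gamma$ in Corollary~\ref{cor} lies in $[\frac83,3]$ for all $n\ge3$, $p$ and $\Lambda$, and we leave open whether it equals $3$. Since $3<\pi$, the corner is no longer the worst case when $n\ge3$.

Our proof does not flatten the boundary. We study a positive $p$-harmonic function above the Lipschitz graph itself. As in the work of Lewis and Nystr\"om \cite{Le,LN}, its gradient lies in a cone and does not vanish. We estimate this gradient by a conservation law in the plane, and by a combination of three divergence identities in higher dimensions. The function then serves as a barrier for the weighted equation at every scale. The error in the comparison is linear in the oscillation of $\log\M$, which gives the order $1/q$.

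Section~\ref{sec:prelim} collects notation and known results. Theorems~\ref{thm:lin} and~\ref{thm:nonlin} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Notation and Preliminary Results}\label{sec:prelim}

We write $x=(x',x_n)$ and $\nabla=(\nabla',\partial_n)$. The positive constants $c,c_1,\dots$, and those implicit in $\lesssim$ and $\eqsim$, depend only on $n,p,\Lambda,L_0,\epsilon$. \emph{They never depend on $q$ or $L$.} Constants that may also depend on $q$ are written $c_q$.

Let $A(\xi):=|\xi|^{p-2}\xi$, and let $\cA_M(\xi):=MA(M\xi)$ for a symmetric positive definite matrix $M$. We use the standard relations
\begin{equation}\label{eq:mono}
(A(P)-A(Q))\cdot(P-Q)\eqsim|A(P)-A(Q)|\,|P-Q|\eqsim(|Q|+|P-Q|)^{p-2}|P-Q|^2 .
\end{equation}

\subsection{Matrix-valued Weights}
The space $L^q_\omega$ has the norm $\|f\omega\|_q$, and $W^{1,p}_\omega$, $W^{1,p}_{0,\omega}$ are the corresponding Sobolev spaces. Let $\log\M$ be $(\kappa,R)$-vanishing. We only use balls whose radius is at most a small multiple of $R$, and we call these balls \emph{small}. Put $\M_B:=\exp\langle\log\M\rangle_B$ and $\omega_B:=\exp\langle\log\omega\rangle_B$. By \eqref{eq:cond} the eigenvalues of $\M_B$ lie in $[\omega_B/\Lambda,\omega_B]$.

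By \cite[Lemma 4, Propositions 5 and 6]{BDGN}, $\log\omega$ is $(2\kappa,R)$-vanishing, and for $m\ge1$ and $\kappa\le\kappa(n,\Lambda,m)$ we have
\begin{equation}\label{eq:JN}
\fint_B\Big(\frac{|\M-\M_B|}{\kappa|\M_B|}\Big)^m+\Big(\frac{\omega}{\omega_B}\Big)^m+\Big(\frac{\omega_B}{\omega}\Big)^m\,dx\le c(n,\Lambda,m).
\end{equation}
We always take $\kappa$ so small that $\omega^p$ satisfies Muckenhoupt's $A_p$ condition on small balls. Then \eqref{eq:nonlin} has a unique weak solution $u\in W^{1,p}_{0,\omega}(\Omega)$, and $\|\M\nabla u\|_p\le\|\M F\|_p$.

\subsection{Estimates for the Homogeneous Equation}
Consider weak solutions of
\begin{equation}\label{eq:hom}
\dv\cA_{\M}(\nabla v)=0 .
\end{equation}
By \cite[Theorem 2]{BDGN} there is $\kappa_0=\kappa_0(n,p,\Lambda)>0$ with the following property. If $q\ge p$, $\kappa\le\kappa_0/q$ and $v$ solves \eqref{eq:hom} in the small ball $16B$, then
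\begin{equation}\label{eq:int}
\Big(\fint_B(|\nabla v|\omega)^q\,dx\Big)^{1/q}\le c_q\fint_{8B}|\nabla v|\omega\,dx\le c_q\frac{\omega_B}{r_B}\sup_{16B}|v| .
\end{equation}
The second step is Caccioppoli's inequality.

Now let $B$ be centered on $\partial\Omega$, let $v$ solve \eqref{eq:hom} in $\Omega\cap2B$, and let $v=0$ on $\partial\Omega\cap2B$. We always extend such functions by zero outside $\Omega$. By the weighted theory in \cite[Chapters 3, 6 and 15]{HKM}, $v$ is continuous in $2B$. The local bound for the subsolutions $v_\pm$ and Poincar\'e's inequality give
\begin{equation}\label{eq:sup}
\frac{\omega_B}{r_B}\sup_B|v|\lesssim\Big(\fint_{2B}(|\nabla v|\omega)^p\,dx\Big)^{1/p}.
\end{equation}

\subsection{Elementary Facts}
On bounded intervals the function $\ell\mapsto1/q_n(p,\ell)$ is increasing, Lipschitz continuous and comparable to $\ell$. In particular, \eqref{eq:range} implies
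\begin{equation}\label{eq:qL}
qL\le c .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $M$ be symmetric and positive definite with $|M||M^{-1}|\le\Lambda$. There is a unit vector $e$ such that the angle between $M\xi$ and $e$ is at most $\arctan(\Lambda L)$ whenever $\xi\ne0$ and $|\xi'|\le L\xi_n$.
\end{lemma}

\begin{proof}
Let $S:=M^{-1}\diag(1,\dots,1,-L^2)M^{-1}$. By the min-max principle, $S$ has $n-1$ eigenvalues that are at least $|M|^{-2}$, and its lowest eigenvalue is at least $-L^2|M^{-1}|^2$. Let $e$ be a unit eigenvector for the lowest one. For $\eta=M\xi$ we have $S\eta\cdot\eta\le0$, hence $|\eta-(\eta\cdot e)e|\le\Lambda L|\eta\cdot e|$. By connectedness $\eta\cdot e$ has one sign, which we may take positive.
\end{proof}

The number $\frac83$ comes from the next lemma.

\begin{lemma}\label{lem:G}
There is a smooth increasing function $G$ on $[0,\frac83]$ that has a zero and satisfies $G'(0)=0$ and $G(z)^2+(G'(z)-z)^2\le\frac{80}{81}$.
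\end{lemma}

\begin{proof}
For $0\le z\le6/\sqrt5$ let $D:=\sqrt{169-20z^2}\in[5,13]$ and $G_0:=(9-D)/4$. Then $G_0$ increases from $-1$ to $1$, $G_0'=5z/D$, and
\[
1-G_0^2-(G_0'-z)^2=\frac{(13-D)(D-5)\big((D-16)^2+4\big)}{80D^2}\ge0 .
\]
Take $G(z):=a^2G_0(z/a)$ with $a=4\sqrt5/9$.
\end{proof}

\section{Global Maximal Regularity Estimates}\label{sec:main}

Given a Lipschitz function $\psi$, we write $t=t(x):=x_n-\psi(x')$ for the height above its graph. We also write $[x',t]:=(x',\psi(x')+t)$.

\subsection{The Reference Problem}
Let $\psi$ be $6\mathbb{Z}^{n-1}$-periodic with $\|\nabla\psi\|_\infty\le L\le L_0$, and let $M$ be a constant matrix as in Lemma~\ref{lem:cone}. The \emph{reference solution} $U$ is the periodic solution of
\[
\dv\cA_M(\nabla U)=0\quad\text{in }\{0<t<8\}
\]
that vanishes on $\{t=0\}$ and equals a positive constant on $\{t=8\}$. It is continuous up to the boundary and locally $C^{1,\alpha}$ inside \cite{To}. We set $w:=\partial_nU$.

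The ideas of the next lemma are due to Lewis and Nystr\"om \cite{Le,LN}. We give the proof because we need the factor $L$ in the estimates.

\begin{lemma}\label{lem:ref}
The function $U$ is smooth and $w>0$. There is $\alpha=\alpha(n,p,\Lambda,L_0)>0$ such that for $0<s<t\le4$
\begin{gather}
|\nabla'U|\le Lw,\qquad t|\nabla^2U|\le cLw,\qquad\Big|\log\frac{U}{tw}\Big|\le cL,\label{eq:ref}\\
U[x',s]\le c(s/t)^\alpha\,U[x',t].\label{eq:hol}
\end{gather}
\end{lemma}

\begin{proof}
Extend $U$ by its boundary values above and below the strip. Let $\xi_n\ge L|\xi'|$, so that $t(x+\xi)\ge t(x)$. If $U(x)>U(x+\xi)$, then both $x$ and $x+\xi$ lie in the strip. We may therefore test the equations of $U$ and $U(\cdot+\xi)$ with $(U-U(\cdot+\xi))_+$ over one period, and we find $U\le U(\cdot+\xi)$. This gives $|\nabla'U|\le Lw$. It also gives $U\le U[x',t]$ in a ball of radius $t/c$ around $[x',0]$. So \eqref{eq:hol} follows from the boundary H\"older estimate.

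By \cite[Theorem 2.1]{CM} and a linear change of variables, $\cA_M(\nabla U)\in W^{1,2}_{\rm loc}$. On the cone $\{|\xi'|\le L\xi_n\}$, the quantity $\xi_n^{p-1}$ is a $1$-homogeneous Lipschitz function of $\cA_M(\xi)$. Hence $w^{p-1}\in W^{1,2}_{\rm loc}$. On $\{w>0\}$ the function $U$ is smooth, and
\[
\partial_n\cA_M(\nabla U)=\mathbb{B}\,\nabla w^{p-1},\qquad\mathbb{B}:=\tfrac1{p-1}D\cA_M(\nabla U/w).
\]
On $\{w=0\}$ we let $\mathbb B$ be the identity, and both sides vanish almost everywhere. The left-hand side is divergence free and $\mathbb B$ is uniformly elliptic. By Moser's Harnack inequality, $w$ is positive and comparable to a constant on each ball $B_{t(x)/c}(x)$ with $t(x)\le4$.

On such a ball $\partial_iU$ solves $\dv(D\cA_M(\nabla U)\nabla\partial_iU)=0$. After scaling, this equation is uniformly elliptic with uniformly H\"older continuous coefficients. Schauder estimates give $t|\nabla\partial_iU|\lesssim\sup|\partial_iU|\lesssim Lw$ for $i<n$. The equation then gives the same bound for $t|\partial_n^2U|$.

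It follows that $(s/t)^{cL}\le w[x',s]/w[x',t]\le(t/s)^{cL}$. Integration in $s$ gives $U\ge tw/(1+cL)$, and also $U\le tw/(1-cL)$ if $cL\le\frac12$. If $cL>\frac12$, it suffices to show $U\lesssim tw$. By \eqref{eq:hol} there is $c_0$ with $U[x',t/c_0]\le\frac12U[x',t]$. Thus $U[x',t]\le2\int_{t/c_0}^tw[x',s]\,ds\lesssim tw[x',t]$.
\end{proof}

From now on we normalize $U$ by $w[0,1]=1$. By \eqref{eq:ref} we have $|\nabla\log w|\le cL/t$. So under \eqref{eq:qL} the function $w^q$ is comparable to a constant on the balls $B_{t(x)/c}(x)$, uniformly in $q$.

\begin{lemma}\label{lem:affine}
Let $q\ge1$ satisfy \eqref{eq:qL}, let $\eta\in(0,1)$ and $\mu:=\eta/q$. There is $K\ge1$, independent of $q$ and $L$, such that for $0<r\le1$, $|x'-z'|\le2nr$ and $0<t\le2r$
\[
e^{-K/q}\Big(t-\frac{\mu r}4\Big)\le\frac{U[x',t]}{w[z',r]}\le e^{K/q}\Big(t+\frac{\mu r}4\Big).
\]
\end{lemma}

\begin{proof}
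Put $s:=t/(2r)$ and $\varphi(s):=U[x',t]/(2rw[z',r])$. By \eqref{eq:ref},
\[
|\log(\varphi(s)/s)|\le\frac{c_1}q\log(e/s).
\]
For any fixed $s_0>0$ this gives the claim for $s\ge s_0$. Let $s<s_0$, where $s_0=s_0(c_1,\eta)$ is small. Then $\varphi(s)\ge s-\frac{c_1}qs\log(e/s)\ge s-\mu/8$. If $q\ge2c_1$, we use $y^a\le1+ay$ for $a\in[0,1]$ and obtain $\varphi(s)\le s+\frac{2c_1}q\sqrt{es}\le s+\mu/8$. If $q<2c_1$, then $\varphi(s)\le\varphi(1)\le e^{c_1/q}\le e^{K/q}\mu/8$ for large $K$.
\end{proof}

\subsection{Higher Integrability for the Reference Problem}
The exponents $q_n$ enter through the following estimate. Its constant does not depend on $q$.

\begin{proposition}\label{prop:key}
If \eqref{eq:range} holds, then $\int_{\{0<t<1\}}w^q\,dx\le c$, where the integral is taken over one period.
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction.}
Put $\ell:=\Lambda L$ and $\theta:=\arctan\ell$. We may decrease $\epsilon$ and increase $q$. So we assume that $q=(1-\epsilon)q_n(p,\ell)$, with $\epsilon$ small in terms of $p,\Lambda,L_0$. In particular $q>p+1$.

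Scale $M$ so that $|Me_n|=1$. The function $y\mapsto U(My)$ is $p$-harmonic and periodic with respect to a lattice. We call it $U$ again, and we regard $t$ and $w$ as functions of $y$. All integrals below are over one period.

Write $\nabla U=\varrho\nu$ with $|\nu|=1$. Let $\vartheta$ be the angle between $\nu$ and the vector $e$ of Lemma~\ref{lem:cone}. By Lemmas~\ref{lem:cone} and~\ref{lem:ref},
\begin{equation}\label{eq:y}
|\vartheta|\le\theta,\qquad|\log(\varrho/w)|\lesssim L,\qquad t|\nabla^2U|\lesssim L\varrho,\qquad U\eqsim t\varrho .
\end{equation}
Let $h_0:=\min_{\{t=1\}}U\eqsim1$. For $0<h\le h_0$ the level set $\{U=h\}$ is a smooth graph of bounded slope in $\{t\le1\}$. On $\{U\ge h_0,\ t\le1\}$ we have $t\gtrsim1$ by \eqref{eq:hol}, hence $\varrho^q\eqsim1$. So it suffices to prove
\begin{equation}\label{eq:goal}
\int_{\{0<U<h_0\}}\varrho^q\,dy\le c .
\end{equation}

\textbf{Step 2: The case $n=2$.}
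We take $\vartheta$ to be the signed angle and put $\tau:=d\nu/d\vartheta$. Then $\dv\nu=\partial_\tau\vartheta$ and $\dv\tau=-\partial_\nu\vartheta$. The symmetry of $\nabla^2U$ and the equation read
\[
\partial_\nu\vartheta=\partial_\tau\log\varrho,\qquad\partial_\tau\vartheta=-(p-1)\partial_\nu\log\varrho .
\]
For functions $f,g$ of $\vartheta$ this gives
\[
\dv\big(\varrho^s(f\nu+g\tau)\big)=\varrho^{s-1}\Big(\big((s-p+1)f-(p-1)g'\big)\partial_\nu\varrho+\big(f'+(s-1)g\big)\partial_\tau\varrho\Big).
\]
For $s\ge p$ the right-hand side vanishes if
\begin{equation}\label{eq:k}
f=\cos k\vartheta,\qquad g=\frac k{s-1}\sin k\vartheta,\qquad k=k(s):=\sqrt{\frac{(s-1)(s-p+1)}{p-1}}\,.
\end{equation}
Hence $\int_{\{U=h\}}\varrho^s\cos k\vartheta\,d\mathcal H^1$ does not depend on $h$.

The definition of $q_2=q_2(p,\ell)$ says exactly that $k(q_2/2)\,\theta=\pi/2$. Choose $s:=(1-\frac\epsilon2)q_2/2$. Since $q_2\ge q_2(p,\Lambda L_0)>2p$ and $\epsilon$ is small, we have $p\le s\le q-1$. Since $k(s)/s$ is increasing, $k\theta\le(1-\frac\epsilon2)\frac\pi2$. Thus $\cos k\vartheta\gtrsim1$, and comparison with the level $h_0$ yields
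\begin{equation}\label{eq:level}
\int_{\{U=h\}}\varrho^s\,d\mathcal H^1\le c\qquad(0<h\le h_0).
\end{equation}
By \eqref{eq:y} and \eqref{eq:qL}, the level curve through a point $y$ contains an arc of length $\eqsim t(y)$ on which $\varrho^s\eqsim\varrho(y)^s$. So \eqref{eq:level} implies $U\varrho^{s-1}\eqsim t\varrho^s\le c$. The coarea formula now gives
\[
\int_{\{0<U<h_0\}}\varrho^q\,dy=\int_0^{h_0}\!\!\int_{\{U=h\}}\varrho^{q-1}\,d\mathcal H^1dh\lesssim\int_0^{h_0}h^{-\frac{q-1-s}{s-1}}\,dh .
\]
Since $1-\frac{q-1-s}{s-1}=\frac{2s-q}{s-1}\ge\epsilon$, this proves \eqref{eq:goal}.

\textbf{Step 3: Three identities for $n\ge3$.}
Now $\vartheta\in[0,\theta]$. Let $\tau\perp\nu$ be a unit vector with $e=\cos\vartheta\,\nu-\sin\vartheta\,\tau$. For $p+1<s\le q$ put
\[
\sigma:=s-p,\qquad U_e:=\partial_eU=\varrho\cos\vartheta,\qquad W_s:=U_e^\sigma\varrho^p,\qquad Y:=\frac{U\nabla U_e}{\varrho\,U_e}.
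\]
By \eqref{eq:y} and \eqref{eq:qL} we have $\sigma|Y|\le c$. Write $Y_\nu:=Y\cdot\nu$ and $Y_\tau:=Y\cdot\tau$.

Let $f=f(\vartheta)>0$ be smooth with $f'(0)=0$, so that $f$ is a $C^1$ function of $\nabla U$. Put $m:=f'/f-(\sigma-1)\tan\vartheta$ and
\[
X_1:=UU_e^\sigma A(\nabla U),\qquad X_2:=UU_e^{\sigma-1}\varrho^pf\,e,\qquad X_3:=\tfrac1{p-1}U^2U_e^{\sigma-1}DA(\nabla U)\nabla U_e .
\]
The fields $A(\nabla U)$ and $DA(\nabla U)\nabla U_e$ are divergence free. Moreover, $\partial_e\nabla U=\nabla U_e$ gives $U\partial_e\log\varrho=U_eY_\nu$ and, where $\vartheta>0$, $U\partial_e\vartheta=U_eY_\tau$. Therefore
\begin{align*}
\dv X_1&=W_s\,(1+\sigma Y_\nu),\\
\dv X_2&=W_s\,f\,\big(1+(s-1)Y_\nu+mY_\tau\big),\\
\dv X_3&=W_s\Big(2Y_\nu+(\sigma-1)\Big(Y_\nu^2+\frac{|Y|^2-Y_\nu^2}{p-1}\Big)\Big).
\end{align*}
We introduce
\[
d:=\sqrt{\frac{\sigma+1}{\sigma-1}},\quad a:=\frac{d(s-1)}{p-1},\quad b:=\frac d{\sqrt{p-1}},\quad Z_1:=\frac{1+\sigma Y_\nu}d,\quad Z_2:=\frac{\sigma Y_\tau}{d\sqrt{p-1}} .
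\]
Since $|Y|^2-Y_\nu^2\ge Y_\tau^2$, the identities give
\begin{gather*}
\frac{\dv X_1}{W_s}=dZ_1,\qquad\frac{\dv X_2}{W_s}=\frac{p-1}\sigma f\,(-1+aZ_1+bmZ_2),\\
\frac{\dv X_3}{W_s}\ge\frac{(\sigma+1)(Z_1^2+Z_2^2-1)+2dZ_1}{\sigma^2}.
\end{gather*}
Consider the combination
\[
X:=\Big(\frac{2(s-1)}{p-1}-\frac2{\sigma+1}\Big)X_1-\frac{2\sigma}{p-1}X_2+\frac{\sigma^2}{\sigma+1}X_3 .
\]
Completing squares and using $2f-1=f^2-(f-1)^2$, we find
\begin{equation}\label{eq:divX}
\begin{aligned}
\frac{\dv X}{W_s}&\ge Z_1^2+Z_2^2-2a(f-1)Z_1-2bfmZ_2+2f-1\\
&\ge f^2\Big(1-(1+a^2)\big(1-\tfrac1f\big)^2-b^2m^2\Big).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{eq:flux}
X\cdot\nabla U=UW_s\Big(\frac{2\sigma+\sigma^2Y_\nu}{\sigma+1}+\frac{2\sigma(1-f)}{p-1}\Big).
\end{equation}

\textbf{Step 4: Choice of $f$.}
We claim that $f$ can be chosen so that, uniformly in $s$,
\begin{equation}\label{eq:cal}
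\dv X\gtrsim W_s\qquad\text{and}\qquad|X\cdot\nabla U|\lesssim UW_s .
\end{equation}
Suppose first that $q_n(p,\ell)=p+\sqrt{1+(p-1)/\ell^2}$. Then $\sigma^2-1\le(1-\epsilon)^2(p-1)/\ell^2$. With $f\equiv1$ we get $b^2m^2=\frac{\sigma^2-1}{p-1}\tan^2\vartheta\le(1-\epsilon)^2$, and \eqref{eq:cal} follows.

Otherwise $z:=s\tan\vartheta/\sqrt{p-1}$ lies in $[0,\frac83]$. Put $\beta:=(\sigma-1)(p-1)/s^2\le\frac14$. With $G$ from Lemma~\ref{lem:G} and its zero $z_0$, define
\[
\log f:=\beta\int_{z_0}^z\frac{G'(\zeta)}{1+(p-1)\zeta^2/s^2}\,d\zeta .
\]
Then $f'(0)=0$ and $f'/f=(\sigma-1)\sqrt{p-1}\,G'(z)/s$. Hence
\[
|bm|=\frac{\sqrt{\sigma^2-1}}s|G'(z)-z|\le|G'(z)-z| .
\]
As $G$ is increasing, $|\log f|\le\beta|G(z)|$, and so $|1-1/f|\le\frac\beta{1-\beta}|G(z)|$. Moreover,
\[
s^2\beta\big(\sqrt{1+a^2}+1\big)\le s^2\beta\Big(a+1+\frac1{2a}\Big)\le\sigma s+\sigma p+p^2=s^2 .
\]
Together these give $(1+a^2)(1-1/f)^2\le G(z)^2$. By \eqref{eq:divX} and Lemma~\ref{lem:G}, $\dv X\ge f^2W_s/81\gtrsim W_s$. Finally $\sigma|1-f|\lesssim\sigma\beta\le p-1$, so \eqref{eq:flux} gives the second half of \eqref{eq:cal}.

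\textbf{Step 5: Conclusion for $n\ge3$.}
Let $I_s(h):=\int_{\{h<U<h_0\}}W_s\,dy$. By \eqref{eq:cal}, the divergence theorem and the coarea formula,
\[
I_s(h)\le c_2\big(1-hI_s'(h)\big)\qquad(0<h<h_0,\ p+1<s\le q).
\]
So $h^{1/c_2}(I_s(h)-c_2)$ is non-increasing in $h$. Consequently,
\begin{equation}\label{eq:dich}
I_s(h)=o(h^{-1/c_2})\text{ as }h\to0\qquad\Longrightarrow\qquad I_s\le c_2 .
\end{equation}
The Rellich field $pU_eA(\nabla U)-\varrho^pe$ is divergence free, and its $\nu$-component is $(p-1)U_e\varrho^{p-1}$. Hence $\int_{\{U=h\}}U_e\varrho^{p-1}\,d\mathcal H^{n-1}$ is constant, and $I_{p+1}$ is bounded.

By \eqref{eq:y} and \eqref{eq:hol} we have $U_e\lesssim U/t\lesssim U^{-1/\alpha}$. So if $I_s$ is bounded and $s<\tilde s\le s+\alpha/(2c_2)$, then $I_{\tilde s}(h)=O(h^{-1/(2c_2)})$. Finitely many applications of \eqref{eq:dich} lead from $s=p+1$ to $I_q\le c_2$. Since $W_q\ge(1+\ell^2)^{-q/2}\varrho^q\gtrsim\varrho^q$, this is \eqref{eq:goal}.
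\end{proof}

\subsection{Comparison Estimate}
We return to the weight $\M$. A solution of the frozen equation without critical points is a barrier up to an error of order $\kappa$. The proof is a variant of Stampacchia's truncation method.

\begin{lemma}\label{lem:comp}
Let $B$ be a small ball, $O\subset B$ open and $\kappa\le\kappa(n,p,\Lambda)$. Let $v\in W^{1,p}_\omega(O)\cap C(\overline O)$ solve \eqref{eq:hom}. Let $\Phi\in C^1(\overline O)$ satisfy $\dv\cA_{\M_B}(\nabla\Phi)=0$ and $\Gamma^{-1}\le|\nabla\Phi|\le\Gamma$. If $v\le\Phi$ on $\partial O$, then
\[
v\le\Phi+c\,\Gamma^{2p}\kappa\,r_B\qquad\text{in }O .
\]
\end{lemma}

\begin{proof}
By scaling we may assume $r_B=1$ and $|\M_B|=1$. For $k>0$ let
\[
\varphi:=(v-\Phi-k)_+,\qquad O_k:=\{\varphi>0\},\qquad g:=|\nabla\varphi|/|\nabla\Phi| .
\]
The function $\varphi$ has compact support in $O$. Testing both equations with it gives
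\[
\int_{O_k}\big(\cA_\M(\nabla v)-\cA_\M(\nabla\Phi)\big)\cdot\nabla\varphi\,dx=\int_{O_k}\big(\cA_{\M_B}(\nabla\Phi)-\cA_\M(\nabla\Phi)\big)\cdot\nabla\varphi\,dx .
\]
By \eqref{eq:mono} we have $|\cA_{\M_B}(\xi)-\cA_\M(\xi)|\lesssim|\M-\M_B|(1+\omega)^p|\xi|^{p-1}$. Let $\zeta(g):=(1+g)^{p-2}g$, which is increasing. Applying \eqref{eq:mono} also on the left, we obtain
\[
\int_{O_k}|\nabla\Phi|^pg\,\big(\omega^p\zeta(g)-E\big)\,dx\le0,\qquad E:=c\,|\M-\M_B|(1+\omega)^p .
\]
Put $H:=1+E/\kappa$ and $g_0:=\zeta^{-1}(\kappa H\omega^{-p})$. Checking the cases $g\ge g_0$ and $g<g_0$ separately shows that $g(\omega^p\zeta(g)-E)\ge\kappa(g-Hg_0)$. Since $\zeta^{-1}(y)\lesssim y+y^{p'}$, \eqref{eq:JN} gives $\|Hg_0\|_{L^{2n}(B)}\lesssim\kappa$. Hence
\[
\int|\nabla\varphi|\,dx\le\Gamma^{2p}\int_{O_k}Hg_0\,dx\lesssim\Gamma^{2p}\kappa\,|O_k|^{1-\frac1{2n}} .
\]
Let $J(k):=\int\varphi\,dx$, so that $-J'(k)=|O_k|$ almost everywhere. By the inequalities of H\"older and Sobolev, $J\lesssim\Gamma^{2p}\kappa\,(-J')^{1+\frac1{2n}}$. In particular $J(0+)\lesssim\Gamma^{2p}\kappa$. Integrating the differential inequality shows that $J(k)=0$ for $k\ge c\,\Gamma^{2p}\kappa$.
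\end{proof}

\subsection{Decay Estimates at the Boundary}
Assume \eqref{eq:range}. Since $1/q_n(p,\cdot)$ is Lipschitz, we can fix $\eta\in(0,\frac1{8n})$, independent of $q$ and $L$, such that
\begin{equation}\label{eq:mu}
q\le(1-\tfrac\epsilon2)\,q_n(p,\Lambda\tilde L),\qquad\text{where}\quad\mu:=\eta/q,\quad\tilde L:=L+4\mu\le L_0+1 .
\end{equation}
We work in a boundary chart of $\Omega$ with graph function $\psi$. For a cube $Q\subset\R^{n-1}$ of side $r_Q$ and a function $v$ we set
\[
T(Q):=\{[x',t]:x'\in3Q,\ 0<t<r_Q\},\qquad S(Q):=\sup_{T(Q)}\frac{|v|}{t+\mu r_Q}.
\]

\begin{proposition}[Decay estimate]\label{prop:decay}
There are $\lambda\in\{\frac12,\frac13,\dots\}$ and $\delta>0$, independent of $q$ and $L$, with the following property. Let $\kappa\le\delta/q$ and let $r_Q/R$ be small. Let $v\in W^{1,p}_\omega(T(Q))\cap C(\overline{T(Q)})$ solve \eqref{eq:hom} and vanish on $\{t=0\}$. Divide $Q$ into cubes $Q'$ of side $\lambda r_Q$. Then
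\[
\sum_{Q'}S(Q')^q\,r_{Q'}^n\le\tfrac12\,S(Q)^q\,r_Q^n .
\]
\end{proposition}

\begin{proof}
We may assume that $Q$ has center $0$, $r_Q=1$ and $S(Q)=1$. Let $B\supset T(Q)$ be a ball of radius $c$. Define $\tilde\psi:=\psi-4\mu\dist(\cdot,2Q)$ on $3Q$. Extend it by even reflections to a $6\mathbb{Z}^{n-1}$-periodic, $\tilde L$-Lipschitz function. The height $\tilde t$ above its graph satisfies $t\le\tilde t\le\frac54$ in $T(Q)$. Moreover, $\tilde t=t$ for $x'\in2Q$, and $\tilde t\ge t+2\mu$ for $x'\in\partial(3Q)$.

Let $U$ be the reference solution for $\tilde\psi$ and $\M_B$. With $K$ from Lemma~\ref{lem:affine} put
\[
\Phi(x):=e^{2K/q}\,U\big(x+\tfrac14\mu\lambda e_n\big).
\]
Lemma~\ref{lem:affine} with $z'=0$ and $r=1$ gives $\Phi\ge e^{1/q}(\tilde t-\mu/4)$. So $\Phi\ge t+\mu\ge|v|$ on the top and on the sides of $T(Q)$. On the bottom $\Phi\ge0=|v|$.

By \eqref{eq:ref} and \eqref{eq:qL}, in $T(Q)$ we have
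\[
\big|\log|\nabla\Phi|\big|\le\frac cq\log\frac{cq}\lambda\le c+c\log\frac1\lambda .
\]
So Lemma~\ref{lem:comp} applies to $\pm v$ with $\Gamma=c\lambda^{-c}$. It gives $|v|\le\Phi+c\lambda^{-c}\delta/q$ in $T(Q)$.

Let $z'$ be the center of a subcube $Q'$. Since $3Q'\subset2Q$, Lemma~\ref{lem:affine} with $r=\lambda$ shows that
\[
|v|\le e^{3K/q}\,w[z',\lambda]\,\big(t+\tfrac12\mu\lambda\big)+c\lambda^{-c}\delta/q\qquad\text{in }T(Q').
\]
We have $w[z',\lambda]\gtrsim\lambda^c$ and $\mu=\eta/q$. So if $\delta$ is small in terms of $\lambda$, the last term is at most $\frac12w[z',\lambda]\mu\lambda$. Then $S(Q')^q\le e^{3K}w[z',\lambda]^q$.

By \eqref{eq:mu}, Proposition~\ref{prop:key} applies with the exponent $\tilde q:=q(1-\frac\epsilon4)/(1-\frac\epsilon2)$. Together with H\"older's inequality it gives
\[
\sum_{Q'}S(Q')^q\lambda^n\lesssim\int_{\{x'\in Q,\ \lambda/2<t<\lambda\}}w^q\,dx\lesssim\lambda^{1-q/\tilde q}\le\lambda^{\epsilon/4}.
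\]
The constants here do not depend on $\lambda$. We choose first $\lambda$ and then $\delta$.
\end{proof}

\begin{proposition}[Reverse H\"older inequality]\label{prop:RH}
Assume \eqref{eq:range} and let $\Omega$ be $(L,R)$-Lipschitz. There are $N\ge16$ and $\delta>0$, independent of $q$ and $L$, with the following property. Let $\kappa\le\delta/q$ and let $NB$ be a small ball centered in $\Omega$. If $v$ solves \eqref{eq:hom} in $\Omega\cap NB$ and vanishes on $\partial\Omega\cap NB$, then
\[
\Big(\fint_B(|\nabla v|\omega)^q\,dx\Big)^{1/q}\le c_q\Big(\fint_{NB}(|\nabla v|\omega)^p\,dx\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
If $16B\subset\Omega$, this follows from \eqref{eq:int}. Otherwise take a chart at a point of $\partial\Omega\cap16B$. Choose a cube $Q_0$ of side $r\eqsim r_B$ with $\Omega\cap B\subset\{x'\in Q_0,\ 0<t\le r/2\}$. Let $B_0\supset\overline{T(Q_0)}$ be a ball of radius $\eqsim r$ centered at the origin of the chart. Take $N$ so large that $2B_0\subset NB$.

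Let $\mathcal D_j$ be the division of $Q_0$ into cubes of side $\lambda^jr$. Iterating Proposition~\ref{prop:decay} gives
\[
\sum_{Q\in\mathcal D_j}S(Q)^qr_Q^n\le2^{-j}S(Q_0)^qr^n .
\]
For $Q\in\mathcal D_j$ we cover $\{x'\in Q,\ \lambda r_Q/2<t\le r_Q/2\}$ by at most $c$ balls $B'$ of radius $\eqsim r_Q$ with $16B'\subset T(Q)$. Since $\log\omega$ is $(2\kappa,R)$-vanishing, $|\log(\omega_{B'}/\omega_{B_0})|\le c(j+1)\kappa$. For small $\delta$ this gives $\omega_{B'}^q\le(3/2)^{j+1}\omega_{B_0}^q$. Also $|v|\le2r_QS(Q)$ in $T(Q)$. Summing \eqref{eq:int} over all these balls, we obtain
\[
\int_B(|\nabla v|\omega)^q\,dx\le c_q\,\omega_{B_0}^qS(Q_0)^qr^n\sum_{j\ge0}\Big(\frac34\Big)^j .
\]
As $S(Q_0)\le(\mu r)^{-1}\sup_{B_0}|v|$, the claim follows from \eqref{eq:sup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin}}
It remains to include the right-hand side. We follow the approach of Caffarelli and Peral \cite{CP} in the exit time form of Acerbi and Mingione \cite{AM}. We compare with solutions for the same weight, so this step needs no further smallness.

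We may assume $q>p$ and $\epsilon\le\frac12$. Put $q_1:=q(1-\frac\epsilon2)/(1-\epsilon)\in(q,2q]$. For small $\delta$, Proposition~\ref{prop:RH} holds with $q_1$ and $\epsilon/2$ in place of $q$ and $\epsilon$. Fix $r_0\eqsim R$ such that balls of radius $5Nr_0$ are small. Let $g:=|\M\nabla u|^p$ and $f:=|\M F|^p$, both extended by zero. For $\Theta\ge1$ consider levels
\[
h>h_0:=|B_{r_0}|^{-1}\int(g+\Theta f)\,dx .
\]
Almost every point of $\{g>h\}$ is the center of a largest ball on which $g+\Theta f$ has mean $h$. Its radius is less than $r_0$, and the means over larger concentric balls are less than $h$. By Vitali's lemma there are disjoint such balls $B_i$ for which the $5B_i$ cover almost all of $\{g>h\}$. They satisfy
\begin{equation}\label{eq:vit}
\frac h2\sum_i|B_i|\le\int_{\{g>h/4\}}g\,dx+\int_{\{\Theta f>h/4\}}\Theta f\,dx .
\end{equation}

Let $v_i$ solve \eqref{eq:hom} in $\Omega\cap5NB_i$ with the boundary values of $u$. Testing with $u-v_i$ and using \eqref{eq:mono} and Young's inequality, we get for every $\beta\in(0,1)$
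\[
\fint_{5NB_i}|\M\nabla(u-v_i)|^p\,dx\le\fint_{5NB_i}\beta g+c(\beta)f\,dx\le\Big(\beta+\frac{c(\beta)}\Theta\Big)h .
\]
The minimality of $v_i$ and Proposition~\ref{prop:RH} give $\fint_{5B_i}|\M\nabla v_i|^{q_1}dx\le c_qh^{q_1/p}$. For $H\ge1$, on the set $5B_i\cap\{g>Hh\}$ we have
\[
g\le2^p|\M\nabla(u-v_i)|^p+2^{q_1}(Hh)^{1-q_1/p}|\M\nabla v_i|^{q_1}.
\]
Therefore
\[
\int_{\{g>Hh\}}g\,dx\le c_q\Big(\beta+\frac{c(\beta)}\Theta+H^{1-q_1/p}\Big)h\sum_i|B_i| .
\]
Let $J(s):=\int_0^sh^{q/p-2}\int_{\{g>h\}}g\,dx\,dh$, which is finite. Insert \eqref{eq:vit}, multiply by $h^{q/p-2}$ and integrate over $h_0<h<s$. The result is
\[
J(Hs)\le J(Hh_0)+c_qH^{q/p-1}\Big(\beta+\frac{c(\beta)}\Theta+H^{1-q_1/p}\Big)\Big(J(s)+\int(\Theta f)^{q/p}dx\Big).
\]
Since $q_1>q$, we can choose first $H$, then $\beta$ and then $\Theta$ so that the coefficient of $J(s)$ is at most $\frac12$. We absorb this term and let $s\to\infty$. This gives
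\[
\int g^{q/p}\,dx\le c_q\,h_0^{q/p-1}\int g\,dx+c_q\int f^{q/p}\,dx .
\]
The energy estimate $\int g\,dx\le\int f\,dx$, H\"older's inequality and \eqref{eq:cond} now imply \eqref{eq:CZ}. \qed

\subsection{Proof of Theorem \ref{thm:lin}}
For $q\ge2$ this is Theorem~\ref{thm:nonlin} with $p=2$. Let $q<2$ and $\tilde F\in L^{q'}_\omega(\Omega)$, and let $\tilde u$ solve \eqref{eq:lin} with datum $\tilde F$. Testing each equation with the other solution and using the estimate for $q'>2$, we find
\[
\int_\Omega\M\nabla u\cdot\M\tilde F\,dx=\int_\Omega\bA\nabla u\cdot\nabla\tilde u\,dx=\int_\Omega\M F\cdot\M\nabla\tilde u\,dx\le C\|\M F\|_q\|\M\tilde F\|_{q'} .
\]
The supremum over $\|\M\tilde F\|_{q'}\le1$ gives \eqref{eq:CZ}. \qed

\section{Sharpness of the Conditions}\label{sec:sharp}

The order $1/q$ in the condition on $\log\M$ is optimal by \cite[Section 4]{BDGN}. Here we treat the boundary and prove Theorem~\ref{thm:sharp}. Let $\M=\diag(\Lambda,\dots,\Lambda,1)$ and $\ell=\Lambda L$. The substitution $x=\M y$ turns \eqref{eq:hom} into the $p$-Laplace equation. It maps $\ell$-Lipschitz graphs in $y$ to $L$-Lipschitz graphs in $x$.

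\begin{lemma}\label{lem:loc}
Let $\psi$ be $\ell$-Lipschitz with $\psi(0)=0$, and let $t=y_n-\psi(y')$. Near the origin, let $u_0$ be positive and $p$-harmonic in $\{t>0\}$ and vanish continuously on $\{t=0\}$. Suppose that $u_0/t$ is not in $L^q$ on any neighborhood of $0$. Then the conclusion of Theorem~\ref{thm:sharp} holds for this $q$.
\end{lemma}

\begin{proof}
Truncate the function $\psi(x'/\Lambda)$ between $\pm L(2-|x'|)_+$. The result is $L$-Lipschitz, has compact support and is unchanged for $|x'|\le1$. Close up its epigraph smoothly to a bounded domain $\Omega$. This domain is $(L,R)$-Lipschitz for small $R$.

Define $F$ by $\cA_\M(F)=-x/n$. Then $F$ is bounded and $-\dv\cA_\M(\nabla u)=1$, so $u$ is a positive supersolution. In the variable $y$ it dominates its $p$-harmonic replacement near the origin, which is positive and vanishes on the graph. By the boundary Harnack inequality \cite[Theorem 1]{LN}, any two such functions are comparable near the origin. Hence $u\ge u_0/C$ there. If $\nabla u$ were in $L^q$, Hardy's inequality on vertical lines would give $u/t\in L^q$ near the origin, a contradiction.
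\end{proof}

\subsection{The Planar Corner}
The homogeneous solutions in a sector are classical, see \cite{Ar}. We construct them by the hodograph method, which shows the link with \eqref{eq:k}.

\begin{example}
Let $n=2$, $\theta=\arctan\ell$, $s=q_2(p,\ell)/2$ and $k=k(s)=\pi/(2\theta)$. For $\xi=\varrho\nu$ with $\nu=(\sin\vartheta,\cos\vartheta)$, $|\vartheta|<\theta$ and $\tau=d\nu/d\vartheta$, put
\[
u^*(\xi):=-\frac{\varrho^{1-s}\cos k\vartheta}{s-1},\qquad y:=\nabla u^*(\xi)=\varrho^{-s}\Big(\cos k\vartheta\,\nu+\frac k{s-1}\sin k\vartheta\,\tau\Big).
\]
The signed angle between $y$ and $e_2$ is $\vartheta+\arctan(\frac k{s-1}\tan k\vartheta)$. It has positive derivative and runs from $-\theta-\frac\pi2$ to $\theta+\frac\pi2$. So $\xi\mapsto y$ is a diffeomorphism onto $\{y_2>-\ell|y_1|\}$.

The Legendre transform
\[
u_0(y):=y\cdot\xi-u^*(\xi)=\frac s{s-1}\varrho^{1-s}\cos k\vartheta
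\]
is positive and vanishes on the boundary. It satisfies $\nabla u_0=\xi$ and $\nabla^2u_0=(\nabla^2u^*)^{-1}$. By the definition of $k$ we have $u^*_{\nu\nu}+(p-1)u^*_{\tau\tau}=0$. Hence $(p-1)(u_0)_{\nu\nu}+(u_0)_{\tau\tau}=0$, which means that $u_0$ is $p$-harmonic. It is homogeneous of degree $1-1/s$, so $u_0/t\notin L^q$ near the origin for $q\ge2s$. With Lemma~\ref{lem:loc} this proves Theorem~\ref{thm:sharp}(a).
\end{example}

\subsection{The Circular Cone}

\begin{example}
Let $n=3$. Let $\psi(y')=-\ell|y'|$ on $[-3,3]^2$, extended periodically. Let $U$ be the reference solution for $\psi$ and the identity matrix. We claim that
\begin{equation}\label{eq:cone}
\lim_{(\ell,r)\to(0,0)}\frac r\ell\,\frac{\partial_3w(0,r)}{w(0,r)}=-\frac1{\sqrt{p-1}} .
\end{equation}

Take $\ell_j,r_j\to0$. With $U$ and $w$ belonging to $\ell_j$, put
\[
U_j(y):=\frac{U(r_jy)}{r_jw(0,r_j)},\qquad\phi_j:=\frac{U_j-y_3}{\ell_j},\qquad t=y_3+\ell_j|y'| .
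\]
By \eqref{eq:ref} we have $|\log(U_j/t)|\le C\ell_j(1+|\log t|)$ on bounded sets. Hence $\big|\phi_j-|y'|\big|\le C\sqrt t$ there for large $j$. Also by \eqref{eq:ref}, $\nabla U_j\to e_3$ in $C^1_{\rm loc}(\{y_3>0\})$ and $|\nabla'\phi_j|\le\partial_3U_j$. The function $\phi_j$ solves $DA(\nabla U_j):\nabla^2\phi_j=0$. By Schauder estimates a subsequence converges in $C^2_{\rm loc}(\{y_3>0\})$ to a function $\phi$ that is continuous up to $\{y_3=0\}$ and satisfies
\[
\Delta'\phi+(p-1)\partial_3^2\phi=0,\qquad|\nabla'\phi|\le1,\qquad\phi(y',0)=|y'| .
\]

Put $z:=y_3/\sqrt{p-1}$ and $\varrho:=\sqrt{|y'|^2+z^2}$. In the variables $(y',z)$, the field $\nabla'\phi$ is bounded and harmonic, with weak boundary values $y'/|y'|$. The same is true of $\nabla'(\varrho-z\log(\varrho+z))=y'/(\varrho+z)$, so the two fields coincide. Thus $\Delta'\phi(e_3)=\sqrt{p-1}$ and $\partial_3^2\phi(e_3)=-1/\sqrt{p-1}$. Since $\partial_3^2\phi_j(e_3)$ is the quotient in \eqref{eq:cone}, the claim follows.

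Now let $\gamma>3$ and $q=\gamma\sqrt{p-1}/\ell$. If $\ell$ is small, \eqref{eq:cone} gives $r\frac{d}{dr}\log w(0,r)\le-3/q$ for all small $r$. So $w(0,r)\ge r^{-3/q}/C$. By \eqref{eq:ref}, $U/t\ge|y|^{-3/q}/C$ for small $y$ with $|y'|\le y_3$. Hence $U/t\notin L^q$ near the origin. For $n>3$ we regard $U$ and $\psi$ as independent of $n-3$ additional horizontal variables. With Lemma~\ref{lem:loc} this proves Theorem~\ref{thm:sharp}(b).
\end{example}

\end{document}
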